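\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}

\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\rk}{rk}
\def\n{\mathbf{N}}
\def\CC{{\mathbb C}}
\def\ZZ{{\mathbb Z}}
\def\PP{{\mathbb P}}
\def\R{{\mathcal R}}
\def\O{{\mathcal O}}
\def\F{{\mathcal F}}
\def\P{{\mathcal P}}
\def\U{{\mathcal U}}

\begin{document}

\title[Non-standard Nikulin surfaces via their $K3$ covers]{Non-standard Nikulin surfaces in low genus via their $K3$ covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Knutsen, Lelli-Chiesa and Verra showed, by a separate construction in each genus, that the Prym-Nikulin map for Nikulin surfaces of non-standard type has general fibres of dimension $9,6,4,2,1$ in genus $g=3,5,7,9,11$. We obtain all five numbers from one count of polynomials. The count takes place on the $K3$ double cover of the Nikulin surface, which has degree only $g-1$. The equations of this cover also show that the moduli space of non-standard Nikulin surfaces is rational for $g=7,9,11$. For $g=9$ this improves on the known existence of a rational double cover.
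\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A polarized Nikulin surface of genus $g$ consists of a complex $K3$ surface $S$, a polarization $H$ of genus $g$, and a square root $M$ of the sum of eight disjoint rational curves orthogonal to $H$. Every smooth $C\in|H|$ then gives a Prym curve $(C,M|_C)$. Farkas and Verra \cite{FV} used this to study the moduli space $\R_g$ of Prym curves. By work of van Geemen and Sarti \cite{vGS} and of Garbagnati and Sarti \cite{GS}, primitively polarized Nikulin surfaces come in two types, now called standard and non-standard. The non-standard ones have odd genus and form an irreducible $11$-dimensional moduli space $\F_g^{\n,ns}$. Adding the choice of a smooth $C\in|H|$ gives an irreducible space $\P_g^{\n,ns}$, on which one has the \emph{Prym-Nikulin map}
\[
\chi_g^{ns}:\P_g^{\n,ns}\longrightarrow\R_g,\qquad (S,M,H,C)\longmapsto (C,M|_C).
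\]
Knutsen, Lelli-Chiesa and Verra proved in \cite{KLV1} that $\chi_g^{ns}$ is generically injective for $g\geq13$. They settled the remaining genera in the main theorem of \cite{KLV2}, of which we give a short proof.

\begin{thm}\label{thm:main}
The dimension of a general fibre of $\chi_g^{ns}$ is
\begin{itemize}
\item $9$ if $g=3$;
\item $6$ if $g=5$;
\item $4$ if $g=7$;
\item $2$ if $g=9$;
\item $1$ if $g=11$.
\end{itemize}
\end{thm}

The proof in \cite{KLV2} works on $S$ and is different in each genus. For $g\geq7$ it embeds $S$ in a Segre variety, characterizes Nikulin surfaces there by configurations of rational curves, and then decides which $K3$ surfaces through $C$ contain such a configuration.

We work instead on the $K3$ surface $X$ with a symplectic involution of which $S$ is the resolved quotient. Being non-standard means that $H$ becomes divisible by two on $X$, say equal to $2h$, and then $h^2=g-1\leq10$. So $X$ is a double plane, a complete intersection in projective space, or a quadric section of the quintic Del Pezzo threefold. The Nikulin condition becomes linear: each equation $f_i$ of $X$ must have a prescribed parity under the involution. The \'etale double cover of $C$ is cut out on $X$ by one more quadric $q$, and the other surfaces through it have equations
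\[
f_i+a_iq,\qquad \deg a_i=\deg f_i-2,\qquad a_i\text{ of the same parity as }f_i .
\]
The numbers in Theorem \ref{thm:main} count the coefficients of the $a_i$. We find the equations in \S\ref{sec:def} and carry out the count in \S\ref{sec:fibre}.

The same equations describe the moduli spaces. In genus $9$ the eight rational curves split naturally into two quadruples, and marking one of them defines a double cover $\widehat\F_9^{\n,ns}$ of $\F_9^{\n,ns}$. In \S\ref{sec:rat}, which is not needed for Theorem \ref{thm:main}, we prove:

\begin{thm}\label{thm:bir}
The spaces $\F_7^{\n,ns}$, $\F_9^{\n,ns}$, $\widehat\F_9^{\n,ns}$ and $\F_{11}^{\n,ns}$ are rational.
\end{thm}

This contains the second theorem of \cite{KLV2}. The rationality of $\F_9^{\n,ns}$ itself is, to our knowledge, new; this space is shown to be unirational in \cite{KLV2} and \cite{KLV3}.

The ingredients of our approach have precedents. The equivariant models of $X$ in degree at most $8$ are those of \cite[\S3]{vGS}, and we include a derivation. The model in degree $10$ is the Gushel--Mukai model, cf.\ \cite{Mu}, whose automorphisms are studied by Beri \cite{Be}; we construct the surfaces we need directly. Closest to our count is the work of Ciliberto and Dedieu \cite{CD1,CD2} on $K3$ surfaces without an involution. They determine the surfaces through a curve in $|2h|$ by fixing a theta-characteristic and varying the equations, and obtain families of dimension $15,10,6,3,1$ in degrees $2,4,6,8,10$. Our observation is that Theorem \ref{thm:main} is the equivariant version of their count.

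No result of \cite{KLV1,KLV2,KLV3,CD1,CD2} is used below. For Theorem \ref{thm:main} we quote the lattice-theoretic description of $\F_g^{\n,ns}$, Saint-Donat's projective models, and classical properties of the quintic Del Pezzo threefold.

\section{Nikulin surfaces of non-standard type and their $K3$ covers}\label{sec:def}

\begin{definition}
A \emph{primitively polarized Nikulin surface of genus $g$} is a $K3$ surface $S$ with classes $M,H\in\Pic S$ such that
\begin{itemize}
\item $2M\sim N_1+\cdots+N_8$ for disjoint smooth rational curves $N_i$;
\item $H$ is nef and primitive, with $H^2=2g-2$ and $H\cdot M=0$.
\end{itemize}
It is \emph{non-standard} if the lattice spanned by $H,M,N_1,\ldots,N_8$ is not primitive in $\Pic S$.
\end{definition}

We use the following facts, cf.\ \cite[\S3]{Do}, \cite[Props.~2.2 and 2.3]{vGS} and \cite[Prop.~2.1 and Cor.~2.1]{GS}. The space $\F_g^{\n,ns}$ is irreducible of dimension $11$, and its very general member has Picard number $9$. Set $\nu=2$ if $g\equiv3\pmod4$ and $\nu=4$ if $g\equiv1\pmod4$. For a suitable numbering of the $N_i$, a non-standard surface carries line bundles $R$ and $R'=H-M-R$ with
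\[
2R\sim H-N_1-\cdots-N_\nu,\qquad 2R'\sim H-N_{\nu+1}-\cdots-N_8 .
\]

\subsection{The $K3$ cover}\label{ss:cover}
Let $\pi:\widetilde X\to S$ be the double cover defined by $M$, and write $\pi^*N_i=2E_i$. Contracting the $(-1)$-curves $E_i$ gives a morphism $\beta:\widetilde X\to X$ onto a $K3$ surface. The covering involution induces a symplectic involution $\iota$ of $X$, whose fixed points are the eight points $p_i=\beta(E_i)$, cf.\ \cite[\S1.4]{vGS}. The class
\begin{equation}\label{eq:h}
\pi^*R+E_1+\cdots+E_\nu\ \sim\ \pi^*R'+E_{\nu+1}+\cdots+E_8
\end{equation}
is a half of $\pi^*H$. It is therefore orthogonal to the $E_i$, and equals $\beta^*h$ for an $\iota$-invariant $h\in\Pic X$ with $h^2=g-1$. We call $(X,\iota,h)$ the \emph{$K3$ cover} of $(S,M,H)$.

One recovers $(S,M,H)$ by resolving $X/\iota$, so two Nikulin surfaces are isomorphic if and only if their $K3$ covers are. The resolution can be performed in families, and being primitive and non-standard are conditions on classes in $H^2(S,\ZZ)$. Hence every deformation of a $K3$ cover, with $h$ ample, is again the $K3$ cover of a point of $\F_g^{\n,ns}$.

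\begin{lemma}\label{lemma:cover}
Assume $\rk\Pic S=9$. Then
\begin{itemize}
\item[(i)] $h\cdot Z\geq h^2$ for every curve $Z\subset X$, and in particular $h$ is ample;
\item[(ii)] the eigenspaces of $\iota$ on $H^0(X,h)$ are $H^0(S,R)$ and $H^0(S,R')$, of dimensions $(g+7-\nu)/4$ and $(g-1+\nu)/4$.
\end{itemize}
\end{lemma}

\begin{proof}
The nonzero effective divisor $\pi_*\beta^*Z$ is orthogonal to all the $N_i$. As $H$ is primitive, its class is $mH$ for an integer $m\geq1$. Thus $2h\cdot Z=mH^2=2mh^2$, which proves (i).

By \eqref{eq:h}, the decomposition of $\pi_*\beta^*h$ into eigensheaves is $R\oplus R'$. Since $h$ is ample, it has no higher cohomology, and so neither do $R$ and $R'$. Now (ii) follows from Riemann--Roch.
\end{proof}

\begin{notation}
Set $n=(g+1)/2$. We write the coordinates of $\PP^n$ as $(x:y)$, where $x$ and $y$ consist of $(g+7-\nu)/4$ and $(g-1+\nu)/4$ variables, and we set $\sigma(x:y)=(x:-y)$. A form is called \emph{even} or \emph{odd} according to its parity in $y$.
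\end{notation}

\subsection{Equations}
In genus $11$ the ambient space will be the quintic Del Pezzo threefold
\[
Y=G(2,\Sym^4\CC^2)\cap\PP(\Sym^6\CC^2)\subset\PP^6 .
\]
It is a smooth transversal linear section of the Grassmannian, and $\Aut Y=\PGL_2$, cf.\ \cite{MU} and \cite[\S7.1]{CS}. Like any such section, $Y$ is arithmetically Cohen--Macaulay of degree $5$, with $\Pic Y=\ZZ\,\O_Y(1)$ and $\omega_Y=\O_Y(-2)$. Its ideal is generated by five independent quadrics, the Pfaffians of a skew-symmetric $5\times5$ matrix of linear forms.

The involution $\mathrm{diag}(1,-1)$ has eigenspaces of dimensions $4$ and $3$ on $\Sym^6\CC^2$, so we may identify it with $\sigma$. Its centralizer in $\PGL_2$ is the one-dimensional group $G=\CC^*\rtimes\ZZ/2\ZZ$. We also need the following well-known fact.

\begin{lemma}\label{lemma:Y}
The threefold $Y\subset\PP^6$ can be recovered from any complete intersection $Z$ of $Y$ with one or two quadrics.
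\end{lemma}

\begin{proof}
Let $J$ be the smallest space of quadrics through $Z$ such that all linear syzygies among the quadrics through $Z$ lie in $J\otimes H^0(\O_{\PP^6}(1))$. We claim that $J$ is the span of the Pfaffians. The additional quadrics form a regular sequence modulo the ideal of $Y$, so they occur in no linear syzygy. Hence $J$ lies in this span. Each row of the skew-symmetric matrix is a linear syzygy among the signed Pfaffians. If $J$ were smaller than their span, the matrix would thus have a nonzero constant vector in its kernel. After a change of basis it would have a zero row and column, and four of the five Pfaffians would vanish, a contradiction.
\end{proof}

\begin{prop}\label{prop:models}
Let $X$ be a smooth surface as in the following table, with $h=\O_X(1)$ and with $\iota$ induced by $\sigma$ (for $g=3$, by $(x,y,w)\mapsto(x,-y,-w)$).
\[
\begin{array}{c|c|l}
g&(\#x,\#y)&X\\ \hline
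3&(2,1)&\text{a double plane $w^2=f_1(x,y)$, with $f_1$ an even sextic}\\
5&(2,2)&\text{cut out in $\PP^3$ by an even quartic}\\
7&(3,2)&\text{cut out in $\PP^4$ by an even quadric and an even cubic}\\
9&(3,3)&\text{cut out in $\PP^5$ by two even quadrics and an odd quadric}\\
11&(4,3)&\text{cut out in $Y$ by an even quadric}
\end{array}
\]
Then $(X,\iota,h)$ is the $K3$ cover of a point of $\F_g^{\n,ns}$. All points of a dense open subset $\U\subset\F_g^{\n,ns}$ arise in this way.
\end{prop}

\begin{proof}
Each row describes an irreducible family. By \S\ref{ss:cover}, it suffices to show that this family contains the $K3$ covers of a dense set of points of $\F_g^{\n,ns}$.

Let $g\leq9$, and let $X$ be the $K3$ cover of a surface of Picard number $9$. By Saint-Donat \cite{SD}, an ample class $h$ of square $2$, $4$, $6$ or $8$, for which no curve has degree less than $h^2$, presents a $K3$ surface as a double plane branched along a smooth sextic, a quartic, or a complete intersection of type $(2,3)$ or $(2,2,2)$, respectively. This applies to $X$ by Lemma \ref{lemma:cover}. Take bases $x$ of $H^0(R)$ and $y$ of $H^0(R')$ as coordinates. Then $\iota$ acts as $\sigma$, and each equation can be chosen even or odd.

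For $g=3$ the sextic is even, since an odd one is divisible by $y$, and the stated lift of $\sigma$ is the symplectic one. For $g=5,7,9$ consider the point $p_8$, which lies in $\Pi=\{y=0\}$ by \eqref{eq:h}. The differentials of the equations form a basis of the conormal space of $X$ at $p_8$. This space contains all $\sigma$-invariant covectors, because $\iota$ acts as $-1$ on $T_{p_8}X$. So the number of even equations is $\dim\Pi$, that is, $1$, $2$ and $2$ respectively.

Let $g=11$. The linear system $\Lambda$ cut on $Y$ by the even quadrics has no base points, so its general member $X$ is a smooth $K3$ surface with $h^2=10$. Since $\Pic Y=\ZZ\,\O_Y(1)$, no surface in $Y$ lies in two hyperplanes. Thus the fixed locus of $\sigma$ on $Y$ has dimension at most one, and $\iota=\sigma|_X$ has finitely many fixed points. If $\iota$ were not symplectic, it would therefore be free, and $h$ would descend to a class of odd square $5$ on an Enriques surface. This is impossible, so the resolution $S$ of $X/\iota$ is a Nikulin surface.

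The even quadrics descend to a nef class $H$ on $S$, orthogonal to the $N_i$, with $H^2=20$. It is primitive because $\Pic S$ is an even lattice. The member of $|H|$ defined by the square of a coordinate is twice a divisor plus a combination of the $N_i$, so $S$ is non-standard. Since $X$ is projectively normal, $\Lambda$ restricts on $X$ to the pullback of the complete system $|H|=\PP^{11}$, whence $\dim\Lambda=12$. An isomorphism between two triples $(X,\iota,h)$ in $\Lambda$ is given by a projectivity commuting with $\sigma$. This preserves $Y$ by Lemma \ref{lemma:Y}, and so belongs to $G$. The image of $\Lambda$ in $\F_{11}^{\n,ns}$ thus has dimension at least $12-1=11$, and is dense.
\end{proof}

\section{The fibre of the Prym-Nikulin map $\chi_g^{ns}$}\label{sec:fibre}

We write $f=(f_1,\ldots,f_c)$ for the equations of a surface in the table; for $g=3$ this means the sextic alone. They form a regular sequence, generating a prime ideal $(f)$, in the homogeneous coordinate ring of $\PP^n$, or of $Y$ if $g=11$. All ideals below are taken in this Cohen--Macaulay ring.

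\begin{lemma}\label{lemma:ext}
Let $f$ and $f'$ be the equations of two smooth surfaces in the same row of the table. Let $q$ be an even quadric, lying in neither $(f)$ nor $(f')$, such that $(f,q)=(f',q)$. Then there are unique forms $a_i$ of degree $\deg f_i-2$ with
\[
(f')=(f_1+a_1q,\ \ldots,\ f_c+a_cq).
\]
Each $a_i$ has the parity of $f_i$.
\end{lemma}

\begin{proof}
As $f_i\in(f',q)$, there is a form $a_i$ of degree $\deg f_i-2$ with $f_i+a_iq\in(f')$. It is unique, because $(f')$ is prime and contains no nonzero form of that degree. Applying $\sigma$ and using uniqueness gives the parity. The forms $f_i+a_iq$ generate $(f,q)$ together with $q$, so they are a regular sequence. They therefore generate a subideal of $(f')$ with the same Hilbert function as $(f')$, and the two ideals coincide.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Since $\P_g^{\n,ns}$ is irreducible, we may restrict $\chi_g^{ns}$ to the open subset lying over $\U$. We show that every nonempty fibre $F$ of this restriction has the stated dimension.

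Let $(S,M,H,C)\in F$, and let $X$ be the $K3$ cover, with equations $f$. The curve $C$ misses the $N_i$, and its inverse image $D\in|2h|$ is the \'etale double cover defined by $M|_C$. So the curve $D$ and its involution are the same for all points of $F$. On $X$, the curve $D$ is cut out by an even quadric $q$.

By adjunction $\theta=h|_D$ is a theta-characteristic, and $H^0(X,h)=H^0(D,\theta)$ because $H^0(X,-h)=H^1(X,-h)=0$. Thus $\theta$ determines, up to a choice of coordinates, the map $D\to\PP^n$ and the involution $\sigma$. For $g=11$ it also determines $Y$, by Lemma \ref{lemma:Y}. It then determines the ideal $I=(f,q)$: this is the ideal of $D$ if $g\geq5$, and the ideal of the branch divisor of $D$ over its image conic if $g=3$. Any even quadric in $I\setminus(f)$ can serve as $q$, so we may choose $q$ from a fixed basis of the even quadrics in $I$. As $D$ has finitely many theta-characteristics, $F$ is a finite union of subsets $F_{\theta,q}$ on which $\theta$ and $q$ are fixed.

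Choose a point in one of these subsets, with equations $f$. Let $A$ be the vector space of tuples $a=(a_1,\ldots,a_c)$, where $a_i$ is a form of degree $\deg f_i-2$ with the parity of $f_i$. Let $X_a$ be given by the equations $f_i+a_iq$. For $a$ in an open subset $A^\circ\subset A$ containing $0$, the surface $X_a$ is smooth and, by Proposition \ref{prop:models}, is the $K3$ cover of a point of $\U$; we take $A^\circ$ to consist of all such $a$. On each of these surfaces $q$ cuts out $D$, with its given involution. We obtain a morphism $A^\circ\to F$, whose image is $F_{\theta,q}$ by Lemma \ref{lemma:ext}.

This morphism has finite fibres. Indeed, if $a$ and $a'$ have the same image, there is an isomorphism $X_a\to X_{a'}$ preserving $h$ and $D$. The corresponding projectivity of $\PP^n$ is determined by the induced element of the finite group $\Aut D$. For fixed $a$ this leaves finitely many possibilities for $X_{a'}$, and hence for $a'$ by Lemma \ref{lemma:ext}.

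Therefore $\dim F=\dim A$, which we read off from the table:
\[
\begin{array}{c|l|l}
g&a&\dim A\\ \hline
3&\text{an even quartic in $x_0,x_1,y$}&5+3+1=9\\
5&\text{an even quadric in $x_0,x_1,y_0,y_1$}&3+3=6\\
7&\text{a constant and a linear form in $x_0,x_1,x_2$}&1+3=4\\
9&\text{a constant for each of the two even quadrics}&2\\
11&\text{a constant}&1
\end{array}
\]
This proves the theorem.
\end{proof}

\section{Rationality of $\F_g^{\n,ns}$}\label{sec:rat}

In this section we prove Theorem \ref{thm:bir}. For $g\geq7$, two surfaces in Proposition \ref{prop:models} give the same point of $\F_g^{\n,ns}$ exactly when they differ by a projectivity commuting with $\sigma$. So $\F_g^{\n,ns}$ is birational to the space of equations modulo such projectivities and changes of generators. All quotients are understood birationally, that is, as fields of invariants. We use two standard tools.

The first is the \emph{no-name lemma}, cf.\ \cite[\S4]{CGR}: if a linear algebraic group $\Gamma$ acts generically freely on a variety $B$, and $Z\to B$ is an equivariant vector bundle of rank $r$, then $Z/\Gamma$ is birational to $B/\Gamma\times\CC^r$. The second is the following.

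\begin{lemma}\label{lemma:mon}
Let $\Gamma\subset\GL_m$ be a group of monomial matrices whose diagonal elements form a subgroup $T$ of index at most two. Then $\CC^m/\Gamma$ is rational.
\end{lemma}

\begin{proof}
The $T$-invariant Laurent monomials form a lattice, any basis of which freely generates the field of $T$-invariants. This settles the case $\Gamma=T$. Otherwise, the involution $\tau$ generating $\Gamma/T$ acts on this lattice. By \cite{Re}, the lattice is a direct sum of invariant lattices of rank one and of lattices of rank two with a basis exchanged by $\tau$. The field thus has free generators consisting of elements $t$ with $\tau(t)=\pm t$, elements $t$ with $\tau(t)=\lambda^2/t$ for some $\lambda\in\CC^*$, and pairs $t,\tau(t)$. Replace those of the second kind by $(t-\lambda)/(t+\lambda)$, and the pairs by $t\pm\tau(t)$. Now $\tau$ acts diagonally, and the first case applies.
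\end{proof}

\subsection{The case of genus $7$}
Let $f_1$ and $f_2$ be a general even quadric and a general even cubic. Choose $y_0,y_1$ so that $f_1(0,y)$ is proportional to $y_0y_1$. Subtract from $f_2$ the unique multiple $\ell(x)f_1$ that removes the terms $x_iy_0y_1$. Take $x_0$ and $x_1$ proportional to the coefficients of $y_0^2$ and $y_1^2$ in $f_2$, and choose $x_2$ by completing the square in $f_1$. Then
\[
f_1\in\langle y_0y_1,\ x_0^2,\ x_0x_1,\ x_1^2,\ x_2^2\rangle,\qquad
f_2\in\langle x_0y_0^2,\ x_1y_1^2\rangle\oplus\CC[x_0,x_1,x_2]_3 .
\]
These choices are unique up to rescaling the five coordinates and the two equations, and exchanging $(x_0,y_0)$ with $(x_1,y_1)$. These operations act on the $17$ coefficients as in Lemma \ref{lemma:mon}. Hence $\F_7^{\n,ns}$ is rational.

\subsection{The case of genus $9$}
A general odd quadric is a nondegenerate bilinear form in $x$ and $y$, which we normalize to $x^ty$. The even quadrics are $x^tA_1x+y^tB_1y$ and $x^tA_2x+y^tB_2y$. We regard $A=(A_1,A_2)=(a_{ij})$ and $B=(B_1,B_2)=(b_{ij})$ as symmetric $3\times3$ matrices with entries in $V=\CC^2$. Let $W$ be the $24$-dimensional space of pairs $(A,B)$. Then $\F_9^{\n,ns}$ is birational to $W/\Gamma$, where $\Gamma\subset\GL(W)$ is generated by $\GL(V)$, by the maps
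\[
(A,B)\longmapsto\bigl(PAP^t,\ (P^t)^{-1}BP^{-1}\bigr),\qquad P\in\GL_3,
\]
and by the exchange of $A$ and $B$. Marking one of the quadruples $\{N_1,\ldots,N_4\}$ and $\{N_5,\ldots,N_8\}$ amounts to marking an eigenspace of $\sigma$. So omitting the exchange gives $\widehat\F_9^{\n,ns}$.

Let $\Gamma'\subset\Gamma$ be the subgroup obtained by allowing only monomial matrices $P$. For $\{i,j,k\}=\{1,2,3\}$ put
\[
a_k=a_{ij},\qquad b_k=b_{ij},\qquad w_k=a_k\wedge b_k\in\CC .
\]
The group $\Gamma'$ acts on the space $V^6$ of off-diagonal entries $(a_k,b_k)$.

\begin{lemma}\label{lemma:slice}
There is a $\Gamma'$-equivariant vector bundle $Z$ of rank $6$ over a dense open subset of $V^6$ such that $W/\Gamma$ is birational to $Z/\Gamma'$. The same holds if the exchange is omitted from both groups.
\end{lemma}

\begin{proof}
Consider the matrix $\Phi=A_1B_2-A_2B_1$. The three kinds of generators of $\Gamma$ send it to a multiple of $\Phi$, to $P\Phi P^{-1}$ and to $-\Phi^t$. Its entries are
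\[
\Phi_{ik}=a_{ii}\wedge b_j+a_k\wedge b_i+a_j\wedge b_{kk},\qquad
\Phi_{ii}=a_{ii}\wedge b_{ii}+w_j+w_k .
\]
Let $Z\subset W$ be the locus where $\Phi$ is diagonal and each of the triples $(a_k)$ and $(b_k)$ is pairwise independent. Given the off-diagonal entries, we may choose the diagonal of $B$ freely, and then $\Phi_{ij}=\Phi_{ik}=0$ determines $a_{ii}$. So $Z$ is an affine bundle of rank $6$ over an open subset of $V^6$. It becomes a $\Gamma'$-equivariant vector bundle if we take as origin the midpoint of the solution with all $b_{ii}=0$ and the solution with all $a_{ii}=0$.

Taking all $b_{ii}=0$ shows that $\Phi$ has distinct eigenvalues at a general point of $Z$. Only elements of $\Gamma'$ can move such a point to a point of $Z$. Hence $\Gamma\cdot Z$ has dimension $\dim Z+\dim\Gamma/\Gamma'=18+6=\dim W$, and $Z/\Gamma'\dashrightarrow W/\Gamma$ is birational. The argument is the same without the exchange.
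\end{proof}

\begin{lemma}\label{lemma:base}
The group $\Gamma'$ acts generically freely on $V^6$, with rational quotient. The same holds if the exchange is omitted.
\end{lemma}

\begin{proof}
We divide in three stages, each of which is generically free.

First, $P=\mathrm{diag}(t_1,t_2,t_3)$ multiplies $a_k$ by $t_it_j$ and $b_k$ by its inverse, and $P=\pm1$ acts trivially on $W$. The quotient by these matrices is the space of triples of rank one tensors $a_k\otimes b_k$. Such a tensor is given by $w_k$ and by the binary quadric $s_k=a_kb_k\in\Sym^2V$. The only relation is $(s_k,s_k)=w_k^2$, where $(\ ,\ )$ is the discriminant form.

Next, $\GL(V)$ acts on these triples through $\mathrm{SO}_3\times\CC^*$, where $\mathrm{SO}_3$ acts on the $s_k$ only and $\CC^*$ rescales all $s_k$ and $w_k$. (The element $-1\in\GL(V)$ acts on $W$ as the diagonal matrix $P=\sqrt{-1}$.) The exchange changes the signs of the $w_k$, and enlarges this group to $\mathrm O_3\times\CC^*$. A general triple $(s_1,s_2,s_3)$ is determined up to a unique element of $\mathrm O_3$ by its Gram matrix. So the quotient by $\mathrm O_3$ is $\CC^6$, with coordinates $w_k$ and $z_k=(s_i,s_j)$.

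Finally, the group $\mathfrak S_3$ of permutation matrices permutes the pairs $(w_k,z_k)$, and $\CC^*$ acts on each pair with weights $(1,2)$. The field of $\mathfrak S_3$-invariants is freely generated by the elementary symmetric functions of the $w_k$ and by the sums $\sum_k w_k^mz_k$ for $m=0,1,2$. The group $\CC^*$ acts diagonally on these six generators, so $V^6/\Gamma'$ is rational by Lemma \ref{lemma:mon}.

Without the exchange the action is still generically free. Use $\GL(V)$ and the diagonal matrices to move $(a_1,a_2,a_3)$ to a fixed spanning triple with sum zero. What remains is the quotient of $\PP(V^3)$, with coordinates $b_k$, by a linear action of $\mathfrak S_3$. The linear projection $(w_1:w_2:w_3)$ makes an open subset of $\PP(V^3)$ an equivariant vector bundle over $\PP^2$, on which $\mathfrak S_3$ permutes the coordinates. Since $\PP^2/\mathfrak S_3$ is rational, the no-name lemma concludes the proof.
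\end{proof}

By Lemmas \ref{lemma:slice} and \ref{lemma:base} and the no-name lemma, both $\F_9^{\n,ns}$ and $\widehat\F_9^{\n,ns}$ are rational.

\subsection{The case of genus $11$}
By the proof of Proposition \ref{prop:models}, the space $\F_{11}^{\n,ns}$ is birational to $\Lambda/G$, where $G=\CC^*\rtimes\ZZ/2\ZZ$ acts linearly on the $13$-dimensional vector space underlying $\Lambda$. An involution in $G\setminus\CC^*$ exchanges the weight spaces of opposite weights for $\CC^*$, and can be diagonalized on the space of weight zero. So it permutes a suitable basis of weight vectors up to sign. Lemma \ref{lemma:mon}, applied to the group generated by $G$ and the scalars, shows that $\F_{11}^{\n,ns}$ is rational. This completes the proof of Theorem \ref{thm:bir}.

\end{document}
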